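\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\EE}{\mathbf{E}}

\begin{document}

\title{Quantum Markov Semigroups\\(Units and Measurability)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Muhly and Solel that the product
system of a quantum Markov semigroup is measurable and realizes the
semigroup through a measurable representation. The Borel structure is
written down in terms of a single unit, which comes from the resolvent of
the semigroup. We use neither a dilation nor the theory of Borel fields of
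von Neumann algebras. We also give a direct proof of their description of
subordinate semigroups.
\end{abstract}

\section{Introduction}

By a \emph{quantum Markov semigroup}, or \emph{$CP$-semigroup}, on a von
Neumann algebra $N\subseteq B(H)$ we mean a family $\{\Theta_t\}_{t\geq0}$
of normal, contractive, completely positive maps of $N$, not necessarily
unital, with $\Theta_0=\mathrm{id}$, $\Theta_{s+t}=\Theta_s\Theta_t$ and
ultraweakly continuous orbits. In \cite{MS02}, Muhly and Solel attached to
such a semigroup a product system $\{E(t)\}_{t\geq0}$ of
$W^*$-correspondences over the commutant of $N$, together with a
representation from which the semigroup can be recovered. The main theorem
of their sequel \cite[Theorem 4.10]{MS07} says that this product system is
measurable when $H$ is separable. Our objective is to prove this theorem, in
its full generality, by elementary means (Theorem \ref{main}).

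The difficulty is that $E(t)$ is a space of intertwining operators, so that
one must find enough solutions of the intertwining equations depending
measurably on $t$. For $N=B(H)$ the theorem is due to Markiewicz
\cite{Mar03}. The proof for general $N$ in \cite{MS07} first dilates the
representation to an isometric one \cite{MS02,Sk06}. It then uses the
continuity of the resulting semigroup of endomorphisms, identifies
$\{E(t)\}$ with the dual of the product system of that semigroup, and proves
that duals of measurable systems are measurable by means of Effros's theorem
on Borel fields of commutants \cite{Ef65}. Skeide's later theory of strongly
continuous product systems also reaches the commutant of a system through a
dilation and a semigroup of endomorphisms \cite[Theorems B.31--B.34]{Sk16}.

We shall instead exhibit the solutions. If $\omega$ is a faithful normal
state, then $\phi=\int_0^\infty e^{-t}\,\omega\circ\Theta_t\,dt$ satisfies
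$\phi\circ\Theta_t\leq e^t\phi$. After an amplification of $H$, $\phi$ is
given by a vector $\Omega$, and the inequality says exactly that
\[
u_t:a\Omega\longmapsto a\otimes_{\Theta_t}\Omega
\]
is an intertwiner of norm at most $e^{t/2}$. These operators satisfy
$u_su_t=u_{s+t}$, and the sections
\[
t\longmapsto b_1u_{t/n}\,b_2u_{t/n}\cdots b_nu_{t/n},\qquad b_i\in N',
\]
define the Borel structure. Beyond the construction of $\{E(t)\}$ and
textbook facts about von Neumann algebras and their modules, the
verification needs only the Gram--Schmidt process. It yields a little more
than is asked, namely that the multiplication is jointly Borel (compare
\cite[Remark 4.3(3)]{MS07}).

The ingredients have precedents. For a single map and a pair of covariant
vector states, the intertwiner $u_t$ and its cyclicity appear in Gohm and
Skeide \cite[Section 4]{GS05}, and the associated map of the commutant is
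the dual map of Albeverio and H{\o}egh-Krohn \cite{AH78}. Computing with
products of a unit is the method of Bhat and Skeide \cite{BS00}. The
functional $\phi$ is the excessive measure of classical potential theory; as
we recall, Arveson and Kishimoto \cite{AK92} use the same averaging to
produce intertwiners for semigroups of endomorphisms. The reduction to
countably many partitions is a familiar device, mentioned in
\cite[Section 3]{MS07}. What we add is the observation that these ideas
together give a generating unit for every $CP$-semigroup, and that
measurability can be read off from it.

The proof occupies Sections \ref{units} and \ref{borel}. We show there, too,
that the Borel structure is unique, so that it is the one found in
\cite{MS07}. Section \ref{subordination} is an independent supplement, in
which the principal application in \cite{MS07}, the description of
subordinate semigroups, is proved by a positivity argument. We neither use
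nor reprove the results of \cite{MS07} on duals of arbitrary measurable
systems and on the continuity of semigroups defined by arbitrary measurable
representations (Theorems 4.5 and 4.12 there).

\bigskip
\noindent\textbf{Conventions and Notation}

\smallskip
Throughout, $H$ is separable and $M=N'$. Inner products are linear in the
second variable. We write $[S]$ for the closed linear span of $S$, and
``span'' always refers to the closed span. An \emph{$N$-module} is a Hilbert
space with a unital normal representation of $N$. A function from a
measurable space to $B(H)$ is \emph{Borel} if its matrix coefficients are
measurable. Sums, products, adjoints and pointwise weak limits of sequences
of Borel functions are Borel. Results in \cite{MS07} are numbered as in the
arXiv version.

\section{Completely Positive Semigroups, their Product Systems and their
Units}\label{units}

Fix a $CP$-semigroup $\{\Theta_t\}_{t\geq0}$ on $N$. We begin by recalling
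the definition of its product system from \cite[Section 3]{MS02} and
\cite[Section 3]{MS07}.

If $L$ is an $N$-module and $t>0$, then $N\otimes_tL$ is the Hausdorff
completion of the algebraic tensor product for the form
\[
\ip{a\otimes_tk}{a'\otimes_tk'}=\ip{k}{\Theta_t(a^*a')k'}.
\]
It is an $N$-module under multiplication on the first factor, and
$\|a\otimes_tk\|\leq\|a\|\|k\|$. We put $a\otimes_0k=ak$. The semigroup law
allows the isometric identifications
\begin{equation}\label{refine}
a\otimes_{s+t}k=a\otimes_t1\otimes_sk .
\end{equation}
For a partition of $[0,t]$ into intervals of lengths $t_1,\dots,t_n$, let
\[
H(t_1,\dots,t_n)=N\otimes_{t_n}\cdots\otimes_{t_2}N\otimes_{t_1}H .
\]
By (\ref{refine}) these spaces increase under refinement. Their inductive
limit is an $N$-module $H_t$, and we set $H_0=H$. Then
\[
E(t)=\{X\in B(H,H_t): Xa=aX\text{ for all }a\in N\},\qquad
\ip{X}{Y}=X^*Y\in M .
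\]
In particular $E(0)=M$. For $X\in E(s)$, let $I\otimes X:H_t\to H_{s+t}$ be
the operator that applies $X$ to the last factor of an elementary tensor.
The \emph{product} of $X\in E(s)$ and $Y\in E(t)$ is
$XY:=(I\otimes X)Y\in E(s+t)$. This multiplication is associative, it
includes the two actions of $M$, and
\begin{equation}\label{tensor}
\ip{XY}{X'Y'}=\ip{Y}{\ip{X}{X'}Y'}\qquad
(X,X'\in E(s),\ Y,Y'\in E(t)).
\end{equation}
It identifies $E(s)\otimes E(t)$ with $E(s+t)$, and $\{E(t)\}_{t\geq0}$ is
the \emph{product system of $\Theta$}. Its \emph{identity representation} is
\[
T_t(X)=W_t^*X\in B(H),\qquad\text{where } W_th=1\otimes_th .
\]
When $E(t)\otimes H$ is identified with $H_t$ by $X\otimes h\mapsto Xh$, the
operator $\tilde T_t:X\otimes h\mapsto T_t(X)h$ becomes $W_t^*$. Hence
$\Theta_t(a)=\tilde T_t(I\otimes a)\tilde T_t^*$.

A subset of $E(t)$ generates it as a $W^*$-module if and only if its
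orthogonal complement is zero, by self-duality \cite{Pa73}. This happens if
and only if the ranges of its elements span $H_t$, because the faithful
$N$-module $H$ has a nonzero intertwiner into every nonzero $N$-module.

\begin{lemma}\label{slide}
Let $t>0$ and let $D$ be dense in $(0,t)$. The spaces $H(t_1,\dots,t_n)$
whose interior division points $t_1+\dots+t_i$ lie in $D$ span $H_t$.
\end{lemma}

\begin{proof}
Let $k$ be a vector in an $N$-module, let $a,c\in N$, $r>0$ and
$0<\epsilon<s$, and put $k'=1\otimes_rk$. By (\ref{refine}),
\[
c\otimes_{s-\epsilon}a\otimes_{r+\epsilon}k-c\otimes_sa\otimes_rk
=c\otimes_{s-\epsilon}(a\otimes_\epsilon k'-1\otimes_\epsilon ak').
\]
The squared norm of this vector is at most
\[
\|c\|^2\bigl\langle k',\bigl(\Theta_\epsilon(a^*a)-\Theta_\epsilon(a^*)a
-a^*\Theta_\epsilon(a)+a^*\Theta_\epsilon(1)a\bigr)k'\bigr\rangle ,
\]
which tends to $0$ with $\epsilon$. Further tensor factors on the left
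multiply the error by at most their norms. So the division points of an
elementary tensor can be moved into $D$, one at a time, with an arbitrarily
small change in the tensor.
\end{proof}

Call $H$ \emph{ample} if every positive normal functional on $N$ is a vector
functional. The $N$-module $H\otimes\ell^2$ is always ample.

Suppose that $H$ is ample. Choose a faithful normal state $\omega$ on $N$
and set
\[
\phi(a)=\int_0^\infty e^{-r}\omega(\Theta_r(a))\,dr .
\]
This positive functional is normal by dominated convergence, the unit ball
of $N$ being ultraweakly metrizable. It is faithful because the integrand is
continuous and equals $\omega(a)$ at $r=0$. For $a\geq0$,
\begin{equation}\label{excessive}
\phi(\Theta_t(a))=e^t\int_t^\infty e^{-r}\omega(\Theta_r(a))\,dr
\leq e^t\phi(a).
\end{equation}
Write $\phi(a)=\ip{\Omega}{a\Omega}$. The vector $\Omega$ is separating for
$N$, hence cyclic for $M$. Fix a countable set $B\subseteq M$ such that
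$B\Omega$ is dense in $H$.

\begin{proposition}\label{unit}
Suppose that $H$ is ample. For each $t\geq0$ there is an element $u_t\in
E(t)$ that vanishes on $[N\Omega]^\perp$ and satisfies
$u_t(a\Omega)=a\otimes_t\Omega$ for $a\in N$. Moreover:
\begin{enumerate}
\item[(i)] $u_su_t=u_{s+t}$ for all $s,t\geq0$.
\item[(ii)] The ranges of the products $b_1u_{t_1}\cdots b_nu_{t_n}$, with
$b_1,\dots,b_n\in B$, span a space containing $H(t_1,\dots,t_n)$.
\item[(iii)] The map $(t,b)\mapsto\Theta'_t(b):=\ip{u_t}{bu_t}$ from
$[0,\infty)\times M$ to $M$ is Borel.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{excessive}),
$\|a\otimes_t\Omega\|^2=\phi(\Theta_t(a^*a))\leq e^t\|a\Omega\|^2$. So $u_t$
is well defined and bounded, and it visibly intertwines $N$. For $X\in
E(s)$, the definition of the product gives
\begin{equation}\label{key}
(Xu_t)(a\Omega)=a\otimes_tX\Omega .
\end{equation}
Taking $X=u_s$ and using (\ref{refine}), we get (i). Replacing $X$ by $Xb$
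in (\ref{key}), we see that the ranges of the operators $Xbu_t$, $b\in B$,
span a space containing $a\otimes_tXh$ for all $a\in N$ and $h\in H$. This
gives (ii) by induction on $n$. Finally, $\Theta'_t(b)\in M$ vanishes on
$[N\Omega]^\perp$ and has its range in $[N\Omega]$, while
\[
\ip{a\Omega}{\Theta'_t(b)c\Omega}=\ip{a\otimes_t\Omega}{c\otimes_tb\Omega}
=\ip{\Theta_t(c^*a)\Omega}{b\Omega}\qquad(a,c\in N).
\]
The right side is the inner product of a Borel function of $t$ with a Borel
function of $b$. This proves (iii).
\end{proof}

\begin{remark}
The element $u_0$ is the projection onto $[N\Omega]$ and need not be $1$.
The amplification cannot be omitted. If $N=B(H)$, then $\{E(t)\}$ is a
product system of Hilbert spaces, which may have no units at all
\cite{Po87}.
\end{remark}

\section{Borel structures on product systems}\label{borel}

The following restates Definitions 4.1, 4.2 and 4.11 of \cite{MS07}.

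\begin{definition}\label{measdef}
Let $\{E(t)\}_{t\geq0}$ be a product system over $M$, and let $\EE$ be the
disjoint union of its fibres. A \emph{defining family} is a countable set of
sections $f_n$ whose values generate each $E(t)$ as a $W^*$-module and whose
inner products $\ip{f_m(t)}{f_n(t)}$ are Borel in $t$. It gives $\EE$ the
smallest Borel structure for which the maps sending $X\in E(t)$ to $t$ and
to $\ip{f_n(t)}{X}$ are Borel. With this structure, the system is
\emph{measurable} if
\begin{enumerate}
\item[(a)] the left action $M\times\EE\to\EE$ is Borel, and
\item[(b)] for each Borel section $\xi$ and each $X\in E(s)$, the sections
$t\mapsto X\xi(t-s)$ and $t\mapsto\xi(t-s)X$, taken to be $0$ for $t<s$, are
Borel.
\end{enumerate}
A representation $\{T_t\}_{t\geq0}$ is \emph{measurable} if $t\mapsto
T_t(\xi(t))$ is Borel for every Borel section $\xi$.
\end{definition}

We return to the product system of $\Theta$. In the next two lemmas $Z$ is
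any measurable space. The first is the usual orthogonalization argument for
fields of Hilbert spaces \cite[Part II, Chapter 1]{Dix}.

\begin{lemma}\label{GS}
For $z\in Z$, let $g_1(z),g_2(z),\dots$, $\xi(z)$ and $\eta(z)$ lie in one
fibre $E(t(z))$, and suppose that the $g_n(z)$ generate it. If all the
functions $\ip{g_m}{g_n}$, $\ip{g_n}{\xi}$ and $\ip{g_n}{\eta}$ are Borel,
then so is $\ip{\xi}{\eta}$.
\end{lemma}

\begin{proof}
Let $\{h_m\}$ be dense in $H$. The vectors $g_n(z)h_m$ span $H_{t(z)}$ and
have Borel inner products. Enumerate them and apply the Gram--Schmidt
process, putting $0$ whenever a vector depends linearly on its predecessors.
We obtain finite linear combinations $v_j(z)$, with Borel coefficients, whose
nonzero members form an orthonormal basis of $H_{t(z)}$. For $h,k\in H$,
\[
\ip{\xi(z)h}{\eta(z)k}=\sum_j\ip{\xi(z)h}{v_j(z)}\ip{v_j(z)}{\eta(z)k},
\]
and every term is Borel.
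\end{proof}

When $H$ is ample, a \emph{Borel word} will mean a function on $Z$ of the
form
\[
b_0u_{t_1}b_1\cdots u_{t_n}b_n\qquad(n\geq0),
\]
where $b_i:Z\to M$ and $t_i:Z\to[0,\infty)$ are Borel. Its \emph{length} is
the function $t_1+\dots+t_n$.

\begin{lemma}\label{words}
The inner product of two Borel words of the same length is Borel.
\end{lemma}

\begin{proof}
We use induction on the total number of factors $u$ in the two words. If one
word has none, the common length is $0$ and both words are products of Borel
$M$-valued functions. Otherwise write the words as $bu_sP$ and $cu_tQ$. On
the measurable set where $s\leq t$ we have $u_t=u_su_{t-s}$, so
(\ref{tensor}) gives
\[
\ip{bu_sP}{cu_tQ}=\ip{P}{\Theta'_s(b^*c)\,u_{t-s}Q}.
\]
By Proposition \ref{unit}(iii), the right side is the inner product of two
Borel words, and they have one factor $u$ fewer. On the set where $s>t$,
interchange the words and take adjoints.
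\end{proof}

\begin{theorem}\label{main}
Let $\{\Theta_t\}_{t\geq0}$ be a $CP$-semigroup on a von Neumann algebra $N$
acting on a separable Hilbert space $H$. Then its product system has a
defining family for which the multiplication $\EE\times\EE\to\EE$ and the
identity representation $\EE\to B(H)$ are Borel maps. In particular, the
product system is measurable, and $\Theta$ is given by a measurable
representation of it.
\end{theorem}

\begin{proof}
The last sentence follows from the first by composing maps, since the
inclusion of $M=E(0)$ in $\EE$ is Borel.

Suppose first that $H$ is ample, and let $f_1,f_2,\dots$ enumerate the
sections
\begin{equation}\label{family}
t\longmapsto b_1u_{t/n}\,b_2u_{t/n}\cdots b_nu_{t/n}\qquad
(n\geq1,\ b_1,\dots,b_n\in B).
\end{equation}
Their inner products are Borel by Lemma \ref{words}. For $t>0$, Lemma
\ref{slide} with $D=\mathbb{Q}t\cap(0,t)$ shows that the spaces
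$H(t/n,\dots,t/n)$ span $H_t$. So the $f_n(t)$ generate $E(t)$, by
Proposition \ref{unit}(ii). They generate $E(0)$ as well, because
$bu_0\Omega=b\Omega$. Thus they form a defining family. In what follows, $X$
and $Y$ are variable points of $\EE$, lying over $s$ and $t$ respectively.

\emph{The left action.} Apply Lemma \ref{GS} on $Z=M\times\EE$, at the point
$z=(b,Y)$, with $g_n=f_n(t)$, $\xi=b^*f_k(t)$ and $\eta=Y$. Its hypotheses
hold by Lemma \ref{words} and the definition of the Borel structure. Hence
$\ip{f_k(t)}{bY}$ is a Borel function of $(b,Y)$.

\emph{The multiplication.} Apply Lemma \ref{GS} on $Z=\EE\times\EE$, at the
point $z=(X,Y)$, with
\[
g_{mn}=f_m(s)f_n(t),\qquad\xi=f_k(s+t),\qquad\eta=XY .
\]
The $g_{mn}$ generate $E(s)\otimes E(t)=E(s+t)$. They and $\xi$ are Borel
words, so their inner products are Borel. Also
\[
\ip{g_{mn}}{\eta}=\ip{f_n(t)}{\ip{f_m(s)}{X}Y}
\]
is Borel by the preceding paragraph. Hence $\ip{f_k(s+t)}{XY}$ is a Borel
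function of $(X,Y)$, as required.

\emph{The representation.} For $b\in B$ and $h\in H$,
\[
\ip{b\Omega}{T_t(Y)h}=\ip{1\otimes_tb\Omega}{Yh}=\ip{\Omega}{\ip{bu_t}{Y}h}.
\]
This is Borel in $Y$ because $t\mapsto bu_t$ is one of the sections
(\ref{family}). Since $B\Omega$ is dense, $Y\mapsto T_t(Y)$ is Borel.

Now let $H$ be arbitrary. Let $\{F(t)\}$ be the product system constructed
from the ample module $K=H\otimes\ell^2$, and let $\{f_n\}$ be its defining
family (\ref{family}). The commutant of $N$ on $K$ contains the matrix units
$e_{ij}$ of $B(\ell^2)$. Put $e=e_{11}$ and identify $H$ with $eK$. Since
$K_t=H_t\otimes\ell^2$, we have $E(t)=eF(t)e$, and the inner products,
multiplication and identity representation of $\{E(t)\}$ are restrictions of
those of $\{F(t)\}$. The sections $ef_ne_{j1}$ have Borel inner products by
Lemma \ref{words}, and their ranges at $t$ span $H_t$. So they form a
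defining family for $\{E(t)\}$. For $Y\in E(t)$,
\[
\ip{ef_n(t)e_{j1}}{Y}=e_{1j}\ip{f_n(t)}{Y}\quad\text{and}\quad
\ip{f_n(t)}{Y}=\sum_je_{j1}\ip{ef_n(t)e_{j1}}{Y}.
\]
Hence the Borel structure they define on $\EE$ is the one inherited from
$\{F(t)\}$, and restrictions of Borel maps are Borel.
\end{proof}

We made several choices along the way, but none of them affects the result.

\begin{proposition}\label{unique}
There is only one Borel structure on $\EE$ for which the product system and
its identity representation are measurable.
\end{proposition}

\begin{proof}
By Lemma \ref{GS}, any defining family that consists of Borel sections gives
back the Borel structure. So it suffices to find one countable family of
sections that generates every fibre and is Borel for every structure of the
stated kind. Fix such a structure, and keep the notation $K$, $F(t)$,
$e_{ij}$ from above, with $\Omega$, $B$ and $u_t$ chosen for $K$.

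If $\xi$ is a Borel section of $\{E(t)\}$, then for $a\in N$ and $k\in K$,
\[
\ip{k}{\ip{e_{i1}\xi(t)}{u_t}a\Omega}=\ip{e_{i1}T_t(\xi(t))a^*k}{\Omega}
\]
is Borel in $t$. So $\ip{e_{i1}\xi(t)}{u_t}$, which vanishes on
$[N\Omega]^\perp$, is Borel, and it follows that each $t\mapsto
e_{1i}u_te_{j1}$ is a Borel section. For $X\in F(r)$, condition (b) now
shows that
\[
t\longmapsto eXu_{t-r}e_{j1}=\sum_i(eXe_{i1})(e_{1i}u_{t-r}e_{j1}),
\]
taken to be $0$ for $t<r$, is a Borel section; the sum converges strongly.
Let $X$ run over the products $b_1u_{r_1}\cdots u_{r_{n-1}}b_n$ with $b_i\in
B$ and positive rational $r_i$. The resulting sections generate every fibre,
by Proposition \ref{unit}(ii) and Lemma \ref{slide} with
$D=\mathbb{Q}\cap(0,t)$.
\end{proof}

The Borel structure of \cite{MS07} is pulled back along an isometric
representation of which $\{T_t\}$ is a compression. Thus $\{T_t\}$ is
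measurable for it, and it coincides with ours.

\section{Subordination of $CP$-semigroups}\label{subordination}

In this section $\{E(t)\}_{t\geq0}$ is any measurable product system over
$M$, and $\{T_t\}_{t\geq0}$ is a measurable completely contractive covariant
representation of it on $H$, with $T_0$ the identity representation of $M$.
Put $W_t=\tilde T_t^*:H\to E(t)\otimes H$. Then $W_t$ intertwines the left
actions of $M$, and $W_{s+t}=(I\otimes W_t)W_s$. We assume that
\[
\Theta_t(a)=W_t^*(I\otimes a)W_t\qquad(a\in N=M')
\]
is a $CP$-semigroup. A semigroup $\Psi$ is \emph{subordinate} to $\Theta$ if
each $\Theta_t-\Psi_t$ is completely positive.

We use two classical facts. The commutant of $I\otimes N$ on $E(t)\otimes H$
is $\mathcal{L}(E(t))\otimes I$ \cite[Theorem 6.23]{Ri74}. And if
$V^*\pi(\cdot)V$ is a minimal Stinespring representation of a completely
positive map, then $x\mapsto V^*x\pi(\cdot)V$ is an order isomorphism from
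the positive contractions in the commutant of $\pi$ onto the completely
positive maps that it dominates \cite[Theorem 1.4.2]{Arv69}.

By the first fact, the projection onto $[(I\otimes N)W_tH]$ has the form
$q_t\otimes I$. This subspace is invariant under the left action of $M$, so
$q_t$ is a bimodule map.

\begin{definition}[{\cite[Definition 5.5]{MS07}}]
A \emph{reduced cocycle} is a family $\{c_t\}_{t\geq0}$ of bimodule maps
$c_t\in\mathcal{L}(E(t))$ such that:
\begin{enumerate}
\item[(C1)] $0\leq c_t\leq q_t$;
\item[(C2)] $c_0=I$ and $c_{s+t}=q_{s+t}(c_s\otimes c_t)q_{s+t}$;
\item[(C3)] $\ip{\xi(t)}{c_t\zeta(t)}$ is Borel for all Borel sections
$\xi,\zeta$;
\item[(C4)] $q_s(I_{E(s-t)}\otimes c_t)q_s\to q_s$ ultraweakly as
$t\downarrow0$, for each $s>0$.
\end{enumerate}
\end{definition}

The following is \cite[Theorem 5.7]{MS07}. Its algebraic part is proved as
it is there; see also \cite[Theorem 14.3]{BS00}. The continuity, which
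\cite{MS07} derives from the Hille--Phillips theory of measurable
semigroups, comes here from the order structure.

\begin{theorem}
The formula $\Psi_t(a)=W_t^*(c_t\otimes a)W_t$ defines an order isomorphism
from the reduced cocycles onto the $CP$-semigroups subordinate to $\Theta$.
Condition \textup{(C3)} follows from the other three.
\end{theorem}

\begin{proof}
For $x\in\mathcal{L}(E(t))$, the map $a\mapsto W_t^*(x\otimes a)W_t$
determines $q_txq_t$ and is determined by it. By the two facts above,
$c_t\mapsto\Psi_t$ is an order isomorphism from the operators satisfying
(C1) onto the completely positive maps $N\to B(H)$ dominated by $\Theta_t$.
These maps are normal and contractive. For $b\in M$ we have
$[b,\Psi_t(a)]=W_t^*([b,c_t]\otimes a)W_t$, so $\Psi_t$ maps into $N$
exactly when $c_t$ is a bimodule map. For such families,
\[
\Psi_s\Psi_t(a)=W_{s+t}^*(c_s\otimes c_t\otimes a)W_{s+t},
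\]
so (C2) is the semigroup law. Assume (C1) and (C2) from now on. As
$t\downarrow0$, $\Psi_t(1)$ increases to some $d\leq1$.

\emph{$\Psi$ is continuous if and only if $d=1$.} Necessity is clear. For
$0\leq a\leq1$, $r\geq0$ and $0\leq t\leq\delta$,
\[
0\leq\Theta_t(\Psi_r(a))-\Psi_{r+t}(a)\leq(\Theta_t-\Psi_t)(1)
\leq1-\Psi_\delta(1).
\]
So if $\rho$ is a normal state, then on every interval of length $\delta$
the function $t\mapsto\rho(\Psi_t(a))$ is uniformly within
$\rho(1-\Psi_\delta(1))$ of a continuous function. If $d=1$, this bound
tends to $0$ with $\delta$, and the function is continuous.

\emph{\textup{(C4)} holds if and only if $d=1$.} Fix $s>0$. The positive
contractions $A_t=q_s(I\otimes(I-c_t))q_s\otimes I$ commute with $I\otimes
N$ and are supported on $[(I\otimes N)W_sH]$. They therefore tend weakly to
$0$ exactly when
\[
W_s^*A_tW_s=\Theta_s(1)-\Theta_{s-t}(\Psi_t(1))
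\]
does. For $0<t\leq r<s$ we have
$\Theta_{s-t}(\Psi_r(1))\leq\Theta_{s-t}(\Psi_t(1))\leq\Theta_{s-t}(d)$.
Letting $t$ and then $r$ tend to $0$, we find that the middle term tends to
$\Theta_s(d)$. So (C4) says that $\Theta_s(1-d)=0$ for all $s>0$. Since
$\Theta$ is continuous at $0$, this means that $d=1$.

\emph{Continuity of $\Psi$ implies \textup{(C3)}.} Consider the fields
$v(t)=(I\otimes a)W_th$, where $a$ runs over a countable strongly dense
subset of the unit ball of $N$ and $h$ over a countable dense subset of $H$.
They span the range of $q_t\otimes I$. For two of them, the functions
\[
\ip{v}{v'}=\ip{h}{\Theta_t(a^*a')h'}\quad\text{and}\quad
\ip{v}{(c_t\otimes I)v'}=\ip{h}{\Psi_t(a^*a')h'}
\]
are continuous. For a Borel section $\xi$ and $k\in H$, the function
$\ip{v(t)}{\xi(t)\otimes k}=\ip{h}{T_t(\xi(t))a^*k}$ is Borel.
Orthonormalize the fields as in Lemma \ref{GS}, obtaining $v_j$. Since
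$c_t=q_tc_tq_t$,
\[
\ip{k}{\ip{\xi}{c_t\zeta}k'}=\sum_i\sum_j\ip{\xi\otimes k}{v_i}
\ip{v_i}{(c_t\otimes I)v_j}\ip{v_j}{\zeta\otimes k'},
\]
which is Borel in $t$.
\end{proof}

\end{document}
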